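\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pu}{\mathbb{P}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Topological algebraicity of function germs]{Local topological algebraicity of smooth definable and analytic function germs}
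\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilski, Parusi\'nski and Rond proved that an analytic function germ becomes a polynomial after composition with a homeomorphism. We show that over the reals this remains true for every $C^\infty$ germ definable in a polynomially bounded o-minimal structure, in particular for quasianalytic germs. It fails in every other o-minimal structure. For real or complex analytic germs we show that the homeomorphism can be chosen real analytic off the singular locus, and induced by a real analytic isomorphism of resolutions that modify only the singular loci. For Nash germs a Nash diffeomorphism suffices.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The germ of an analytic set need not be diffeomorphic to an algebraic one \cite{Wh}, but it is always homeomorphic to one, as Mostowski proved in \cite{Mo}. Bilski, Parusi\'nski and Rond extended this to functions. Throughout the paper $\K=\R$ or $\C$.

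\begin{thm}[\cite{BPR}]\label{old}
Given an analytic germ $g:(\K^n,0)\to(\K,0)$ and finitely many analytic set germs $V_i$, one can find a homeomorphism germ $\sigma$ of $(\K^n,0)$ for which $g\circ\sigma$ is a polynomial and all the $\sigma^{-1}(V_i)$ are algebraic.
\end{thm}

There have been two main refinements, both using the arc-wise analytic trivializations of Parusi\'nski and P\u aunescu \cite{PP}. For sets, the homeomorphism can be made subanalytic, arc-analytic and tangent to the identity to any order \cite{BKPR}. For sets and functions, the coefficients can be taken to be algebraic numbers \cite{Ro}. All these results depend on analyticity, through the Weierstrass Preparation Theorem. Their homeomorphisms are known to be analytic only outside a union of successive discriminants, which in general contains many nonsingular points.

Our first purpose is to remove the analyticity assumption. Recall that an o-minimal structure on the real field is \emph{polynomially bounded} if every definable function of one variable is bounded by a polynomial near $+\infty$.

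\begin{thm}\label{smooth}
Let $\cR$ be a polynomially bounded o-minimal structure on the real field. Let $g:(\R^n,0)\to(\R,0)$ be a definable $C^\infty$ germ, and let $(V_i,0)$ be finitely many zero sets of definable $C^\infty$ germs. Then for every $k$ there is a definable homeomorphism $\sigma:(\R^n,0)\to(\R^n,0)$ such that $g\circ\sigma$ is a polynomial with the same $k$-jet as $g$, and each $\sigma^{-1}(V_i)$ is algebraic.

The polynomial and the algebraic sets can be chosen to depend only on $k$ and on the Taylor series of the data.
\end{thm}

The structure of globally subanalytic sets gives back the real case of Theorem \ref{old}. The quasianalytic Denjoy--Carleman classes also generate polynomially bounded structures \cite{RSW}, although the Weierstrass Theorem fails in them. Together with Example \ref{flat} this gives the following.

\begin{cor}\label{dichotomy}
\begin{enumerate}
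\item An o-minimal structure on the real field is polynomially bounded if and only if all its $C^\infty$ function germs are topologically equivalent to polynomials.
\item Every function germ of a quasianalytic Denjoy--Carleman class is topologically equivalent to a polynomial.
\item Two $C^\infty$ germs with the same Taylor series, each definable in some polynomially bounded structure, are topologically equivalent.
\end{enumerate}
\end{cor}

In (3) the two germs need not be definable in a common o-minimal structure. The proof of Theorem \ref{smooth}, in Section \ref{definable}, replaces $g$ by its Taylor series acting on a non-archimedean field. It uses the o-minimal structure of Lipshitz and Robinson \cite{LR} there, and returns to $\R$ by Shiota's Hauptvermutung \cite{Sh2}.

Our second purpose is to confine the singularities of $\sigma$ to those of $g$, when $g$ is analytic. Put $\Sing g=\{dg=0\}$. By a \emph{resolution} of a nonzero holomorphic germ $g$ we mean a proper holomorphic map $\pi$ from a manifold onto a neighborhood of $0$, such that $g\circ\pi$ has normal crossings and $\pi$ is an isomorphism outside $\Sing g$.

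\begin{thm}\label{analytic}
Let $g:(\C^n,0)\to(\C,0)$ be a nonzero analytic germ. Then there are a polynomial $P$, resolutions $\pi:M\to\C^n$ of $g$ and $\pi':M'\to\C^n$ of $P$, a real analytic isomorphism $\Phi:M'\to M$, and a homeomorphism $\sigma:(\C^n,0)\to(\C^n,0)$ such that
$$g\circ\sigma=P,\qquad \pi\circ\Phi=\sigma\circ\pi',\qquad \sigma(\Sing P)=\Sing g .$$
In particular $\sigma$ is a real analytic diffeomorphism outside $\Sing P$. If $g$ is real, all these objects can be chosen compatible with complex conjugation, so the same holds on $\R^n$.
\end{thm}

The exceptional set cannot be made smaller in general, see Example \ref{whitney}. Kuo \cite{Kuo} trivialized families of isolated singularities by integrating vector fields on a resolution. For non-isolated singularities the flow has no reason to descend, a problem discussed in the introduction of \cite{PP}. In Sections \ref{fields} and \ref{resolution} we construct a flow that does descend.

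Both proofs pass through Nash germs, that is, algebraic power series. A Nash germ is a polynomial times a unit in suitable Nash coordinates \cite{BK}, \cite[Theorem 5.4]{BPR}. In \cite{BPR} the unit is removed by a further homeomorphism. We show in Section \ref{nashsection} that this homeomorphism is not needed.

\begin{thm}\label{nash}
Let $f,h_1,\dots,h_r:(\K^n,0)\to(\K,0)$ be Nash germs. Then there is a Nash diffeomorphism $\psi$ of $(\K^n,0)$ such that $f\circ\psi$ is a polynomial and each $h_s\circ\psi$ is a polynomial times a Nash unit.
\end{thm}

We do not know whether $\sigma$ in Theorem \ref{smooth} can be chosen smooth off the singular locus. Nor do we know whether the resolutions in Theorem \ref{analytic} can be chosen to be compositions of blowings-up with smooth centers.

\section{Zariski equisingular deformations}\label{zariski}

Write $x^i=(x_1,\dots,x_i)$. Let $F_i(z,x^i)$, $1\le i\le n$, be monic polynomials in $x_i$ of degree $N_i\ge1$, with coefficients analytic in $x^{i-1}$ and in a parameter $z$. They form a \emph{Zariski equisingular system} if $F_i(z,0,x_i)=x_i^{N_i}$ for all $i$ and, for $i\ge2$, the number of distinct complex roots of $F_i$ is constant outside the complex hypersurface $F_{i-1}=0$.

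\begin{prop}[\cite{BPR}]\label{ploski}
Let $g_1,\dots,g_r\in\K[[x]]$ be nonzero series vanishing at $0$. After a linear change of coordinates there are Nash pseudopolynomials $G_s(z,x)$, a Zariski equisingular Nash system $F_i(z,x^i)$ with $F_n=\prod G_s$, a vector of series $z(x)$ with $z(0)=0$, and units $u_s$ such that
\begin{enumerate}
\item $g_s(x)=u_s(x)\,G_s(z(x),x)$;
\item if the parameter $z_j$ occurs in $F_1,\dots,F_i$, then $z_j(x)$ depends only on $x^{i-1}$.
\end{enumerate}
If the $g_s$ converge, so do $z(x)$ and the $u_s$.
\end{prop}

\begin{proof}
This is the construction of \cite[4.2, 4.3]{BPR}. One applies Weierstrass preparation to the $g_s$, then to the first nonzero generalized discriminant of the product of the resulting pseudopolynomials, and so on. If a unit is reached, the remaining $F_i$ are taken equal to $x_i$. The identities obtained form a polynomial system with a nested solution.

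We write each non-leading coefficient as $\sum x_jw_j$, with new unknowns $w_j$ depending on the same variables. It then vanishes at $x=0$ in every solution. The Nested Artin--P\l oski Theorem, in its convergent or formal version \cite[Theorem 2.1, Remark 2.2]{BPR}, writes the given solution as $y(x,z(x))$, where $y(x,z)$ is a nested Nash solution.
\end{proof}

We also need the following form of the trivialization theorem \cite[Theorem 3.3]{PP}. The last assertion comes from the explicit formula for $\Psi$, see \cite[Section 3]{BKPR}.

\begin{thm}\label{pp}
Let $\K=\R$ in Proposition \ref{ploski}. There is a semialgebraic homeomorphism germ $(z,x)\mapsto(z,\Psi(z,x))$ with $\Psi(0,x)=x$ and $\Psi(z,0)=0$, such that $G_s(z,\Psi(z,x))=0$ if and only if $G_s(0,x)=0$. The component $\Psi_i$ depends only on $x^i$ and on the parameters occurring in $F_1,\dots,F_i$.
\end{thm}

By continuity in $z$, the numbers $G_s(z,\Psi(z,x))$ and $G_s(0,x)$ have the same sign.

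\section{Nash function germs}\label{nashsection}

In this section we prove Theorem \ref{nash}. Let $A_n$ be the localization of $\K[x_1,\dots,x_n]$ at the origin. The first lemma is a scheme-theoretic form of the generic projection argument of \cite{BK}.

\begin{lem}\label{rational}
Let $w,f_1,\dots,f_r$ be Nash germs, with $w\ne0$ and $w(0)=0$. In suitable Nash coordinates $w$ is a polynomial times a unit, and each $f_j$ is congruent modulo $w$ to an element of $A_n$.
\end{lem}

\begin{proof}
By the Artin--Mazur Theorem \cite[8.4.4]{BCR} we may regard the germs as regular functions on an irreducible affine variety $Y\subset\mathbb A^N_\K$ of dimension $n$, smooth at $0$. Let $Z\subset Y$ be the subscheme $w=0$. It has dimension $n-1$. Hence a generic linear map $\lambda:\mathbb A^N\to\mathbb A^n$ is \'etale on $Y$ at $0$, is finite on $Z$, and its kernel contains no complex point of $Z$ other than $0$. We take $\lambda$ as coordinate system.

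Then $\cO_{Z,0}$ is a finite $A_n$-module with fiber $\K$. By Nakayama's Lemma, $A_n\to\cO_{Z,0}$ is surjective. Its kernel generates the ideal $(w)$ in the completion. So the kernel is principal, and a generator equals $w$ times a unit.
\end{proof}

\begin{lem}\label{polynomial}
Let $q\in A_n$ and let $W$ be a nonzero polynomial. There is a polynomial map $\psi:(\K^n,0)\to(\K^n,0)$, with invertible differential at $0$, such that $q\circ\psi$ is congruent to a polynomial modulo $(W\circ\psi)A_n$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We may assume that $W$ is not constant and that all its irreducible factors vanish at $0$. Write $q=q_1/q_2$ with $q_2(0)\ne0$. The common complex zeros of $W$ and $q_2$ form a set of dimension at most $n-2$ that does not contain $0$. After a generic linear change of coordinates, the complex $x_n$-axis misses this set, $W$ is monic in $x_n$ up to a constant, and $W=W_0(x^{n-1})+x_nW_1$ with $W_0\neq0$.

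The resultant of $W$ and $q_2$ is then a unit of $A_{n-1}$, so $q_2$ is invertible in $A_{n-1}[x_n]/(W)$. Thus
$$q\equiv a+x_nb \pmod W,\qquad a\in A_{n-1},\quad b\in A_{n-1}[x_n].$$
By induction, $a\circ\psi'=P_0+c\cdot(W_0\circ\psi')$ for a polynomial change of coordinates $\psi'$, a polynomial $P_0$ and some $c\in A_{n-1}$. For $\psi_1=(\psi',x_n)$ we get
$$q\circ\psi_1\equiv P_0+x_n\big(b\circ\psi_1-c\cdot(W_1\circ\psi_1)\big)\pmod{W\circ\psi_1}.$$
The bracket lies in $A_{n-1}[x_n]$. Let $d(x^{n-1})$ be a common denominator of its coefficients, with $d(0)\ne0$. The substitution $x_n\mapsto d\,x_n$ turns the right-hand side into a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nash}]
We may assume that all the germs are nonzero and that $\delta=\partial f/\partial x_1\neq0$. Put $h=f\prod h_s$ and $w=\delta^2h^2$. By the two lemmas there is a Nash diffeomorphism $\chi$ such that $f\circ\chi$ is congruent modulo $w\circ\chi$ to a polynomial $P$, and each $h_s\circ\chi$ is congruent to an element of $A_n$. Since $w/h_s$ vanishes at $0$, each $h_s\circ\chi$ is a polynomial times a unit.

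Write $P\circ\chi^{-1}=f+wb$. Following Tougeron \cite{To}, we look for $\psi_0(x)=(x_1+\delta h^2y(x),x_2,\dots,x_n)$ with $f\circ\psi_0=f+wb$. By Taylor's formula this equation reads $y+h^2y^2Q(x,y)=b$ with $Q$ Nash. It has a Nash solution by the Implicit Function Theorem. The map $\psi_0$ is tangent to the identity, and $h_s\circ\psi_0$ is $h_s$ times a unit. So $\psi=\psi_0\circ\chi$ has the required properties.
\end{proof}

\section{Smooth definable function germs}\label{definable}

We refer to \cite{vdD} for o-minimal structures on real closed fields. Definability is always with parameters.

\subsection{Models}
Let $g_1,\dots,g_r$ be definable germs at $0\in\F^n$, for an o-minimal structure on a real closed field $\F$. By the Triangulation Theorem there are a finite simplicial complex $K$, a vertex $o$, and a definable homeomorphism $\varphi$ from $|K|_\F$ onto a neighborhood of $0$, with $\varphi(o)=0$, such that each $g_s\circ\varphi$ has constant sign ($+$, $0$ or $-$) on each open simplex. We call $(K,o)$, together with these signs, a \emph{model} of $(g_s)$.

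A model is a finite combinatorial object, and it remains a model in every elementary extension. Two models are \emph{equivalent} if there is a sign preserving PL homeomorphism germ $(|K|_\R,o)\to(|K'|_\R,o')$.

\begin{thm}[Shiota {\cite[Theorem 1.1]{Sh2}}]\label{haupt}
In an o-minimal structure on a real closed field, definably homeomorphic compact polyhedra are PL homeomorphic.
\end{thm}

The next lemma is a standard type of consequence, compare \cite{BO}.

\begin{lem}\label{unique}
Any two models of $(g_s)$ in the same o-minimal structure are equivalent.
\end{lem}

\begin{proof}
First let $\theta:|L|_\F\to|K|_\F$ be a definable homeomorphism such that the preimage of each closed simplex $\Delta$ of $K$ is a subcomplex $L_\Delta$. We claim that some PL homeomorphism $|L|_\R\to|K|_\R$ maps each $|L_\Delta|$ onto $\Delta$.

By Theorem \ref{haupt} there is a PL homeomorphism $|L_\Delta|_\F\to\Delta_\F$. By definable invariance of domain \cite{Jo}, it maps $\theta^{-1}(\partial\Delta)$ onto $\partial\Delta$. By the Tarski--Seidenberg Principle such a PL homeomorphism of pairs also exists over $\R$. The claim follows by induction on the skeleta of $K$, because a PL homeomorphism of $\partial\Delta$ extends to $\Delta$ by coning.

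Now let $\varphi:|K|_\F\to N$ and $\varphi':|K'|_\F\to N'$ give two models. Replacing $K$ by a small homothetic copy of the star of $o$, we may assume $N\subset N'$. Triangulate $N'$ by a complex $L$, compatibly with the images of all simplices of $K$ and $K'$. The subcomplex $L_0$ corresponding to $N$ is a neighborhood of the vertex corresponding to $0$. Apply the claim to $|L_0|\to|K|$ and to $|L|\to|K'|$, and compose.
\end{proof}

Over $\R$ the signs determine the function itself, as is well known (see \cite{Sh1}).

\begin{lem}\label{signs}
Let $(g_s)$ and $(f_s)$ be continuous germs vanishing at $0\in\R^n$, definable in $\cR$, with equivalent models. Then there is a definable homeomorphism germ $\sigma$ such that $g_1\circ\sigma=f_1$, and $g_s\circ\sigma$ has the same sign as $f_s$ for all $s$.
\end{lem}

\begin{proof}
A continuous definable function on a compact set becomes affine on each simplex of a suitable definable triangulation, which can be taken compatible with finitely many definable sets (\cite[II.3.1]{Sh1}, \cite[Theorem 4.5]{Co}). Apply this to $g_1$ and to $f_1$. By Lemma \ref{unique} the resulting models are equivalent.

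After subdivision we may therefore regard the two families as defined on the star of a vertex $o=0$ of one complex. They have the same constant signs on each open simplex, and $g_1$, $f_1$ are linear on each simplex. For a vertex $v\neq o$ put $c_v=f_1(v)/g_1(v)>0$ if $g_1(v)\ne0$, and $c_v=1$ otherwise. The map $\sum\lambda_vv\mapsto\sum c_v\lambda_vv$ is a PL homeomorphism germ at $o$. It preserves every open simplex and transforms $g_1$ into $f_1$.
\end{proof}

\subsection{Passing to the Taylor series}
Let $\Pu=\bigcup_q\R((\eps^{1/q}))$ be the real closed field of formal Puiseux series, with $\eps>0$ infinitesimal. By substitution, every $\hat g\in\R[[x]]$ defines a continuous function $[-\eps,\eps]^n\to\Pu$. If $T_k\hat g$ is the Taylor polynomial of degree $k$, then
\begin{equation}\label{taylor}
|\hat g(x)-T_k\hat g(x)|\le\eps^k\qquad\text{for all } k \text{ and all } x\in[-\eps,\eps]^n .
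\end{equation}
For a Nash germ this function is the usual semialgebraic extension to $\Pu$, since the latter also satisfies \eqref{taylor}.

\begin{thm}[Lipshitz--Robinson {\cite[Corollary 3.15]{LR}}]\label{lr}
The ordered field $\Pu$, expanded by all these functions, is o-minimal.
\end{thm}

The following comparison is the main step.

\begin{prop}\label{transfer}
Let $g_1,\dots,g_r$ be $C^\infty$ germs definable in a polynomially bounded structure $\cR$, with Taylor series $\hat g_s$. The models of $(g_s)$ over $\R$ are equivalent to the models of $(\hat g_s)$ over $\Pu$.
\end{prop}

\begin{proof}
Let $\Ha$ be the field of germs at $0^+$ of definable functions of a variable $\eps$. It is an elementary extension of $\cR$. Since $\cR$ is polynomially bounded, the powers $\eps^{-k}$ are cofinal in $\Ha$, as they are in $\Pu$. We shall construct one real closed field $\F\supset\R(\eps)$, with the $\eps^{-k}$ still cofinal, that carries an elementary extension $\F_1$ of $\Ha$ and an elementary extension $\F_2$ of $\Pu$.

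As ordered fields, $\Ha$ and $\Pu$ are elementarily equivalent over $\R(\eps)$. By Robinson's joint consistency theorem, some real closed field $\Omega\supset\R(\eps)$ carries elementary extensions $\Omega_1$ of $\Ha$ and $\Omega_2$ of $\Pu$. Let
$$\cO=\{a\in\Omega:\ |a|\le\eps^{-k}\text{ for some }k\},$$
and let $\F$ be the residue field of this convex valuation ring. Choose $B_i\subset\cO$ maximal among the elementary substructures of $\Omega_i$ that lie in $\cO$ and contain $\Ha$ (for $i=1$) or $\Pu$ (for $i=2$). The residue map embeds the ordered field $B_i$ in $\F$.

This embedding is onto, by an argument of van den Dries and Lewenberg \cite{DL}. Suppose that the residue of $a\in\cO$ is not in the image, and let $f$ be a function of one variable definable over $B_i$. It is continuous outside a finite subset of $B_i$. For some $k$, the distance from $a$ to this subset is at least $\eps^k$, and $|a|\le\eps^{-k}$. So $a$ lies in a closed bounded set, defined over $B_i$, on which $f$ is continuous. Hence $|f(a)|$ is bounded by an element of $B_i$, and $f(a)\in\cO$. The elements $f(a)$ form an elementary substructure in $\cO$ larger than $B_i$, a contradiction. We obtain $\F_i$ by transporting the structure of $B_i$ to $\F$.

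The inequalities \eqref{taylor} hold for $\hat g_s$ in $\F_2$. By Taylor's formula they also hold in $\F_1$ with $g_s(x)$ in place of $\hat g_s(x)$. No nonzero element of $\F$ is smaller in absolute value than all the $\eps^k$. Therefore $g_s$ and $\hat g_s$ are the same function on $[-\eps,\eps]^n\subset\F^n$.

Let $\F_0$ be the expansion of the field $\F$ by these $r$ functions. It is o-minimal, being a reduct of $\F_1$, and it is also a reduct of $\F_2$. Take a model of the family in $\F_0$. By Lemma \ref{unique} in $\F_1$, it is equivalent to every model of $(g_s)$ over $\R$. By Lemma \ref{unique} in $\F_2$, it is equivalent to every model of $(\hat g_s)$ over $\Pu$.
\end{proof}

\subsection{From formal series to Nash germs}

\begin{prop}\label{formal}
Let $\hat g_1,\dots,\hat g_r\in\R[[x]]$ vanish at $0$ and let $k\ge1$. There are Nash germs $f_s$, with the same $k$-jets as the $\hat g_s$, such that every semialgebraic model of $(f_s)$ over $\R$ is a model of $(\hat g_s)$ over $\Pu$.
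\end{prop}

\begin{proof}
If $\hat g_s=0$ we put $f_s=0$. To the other series we apply Proposition \ref{ploski}, and we put
$$f_s(x)=T_ku_s(x)\cdot G_s(T_kz(x),x).$$
Extend the map $\Psi$ of Theorem \ref{pp} to $\Pu$, and write its inverse as $x=\Theta(z,y)$. Let $\zeta$ be either $z(\cdot)$ or $T_kz(\cdot)$. Near $0\in\Pu^n$ define
$$\theta_\zeta(y)=\Theta(\zeta(y),y).$$
This map is continuous and definable in the structure of Theorem \ref{lr}. The equation $x=\theta_\zeta(y)$ is equivalent to
$$y_i=\Psi_i(\zeta(y),x^i),\qquad i=1,\dots,n.$$
By Theorem \ref{pp} and Proposition \ref{ploski}(2), the right-hand side involves only $y_1,\dots,y_{i-1}$ and $x^i$. So these equations determine $y$ recursively as a continuous function of $x$, as in \cite[Section 3]{BKPR}. Thus $\theta_\zeta$ is a homeomorphism germ.

The sign of $G_s(\zeta(y),y)$ is that of $G_s(0,\theta_\zeta(y))$, and both $u_s$ and $T_ku_s$ have the sign of $u_s(0)$. Hence $\theta_z^{-1}\circ\theta_{T_kz}$ is a definable homeomorphism germ that matches the signs of $(f_s)$ with those of $(\hat g_s)$. Compose it with the extension to $\Pu$ of a semialgebraic triangulation for $(f_s)$, restricted to a small star of $o$.
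\end{proof}

\subsection{Proof of Theorem \ref{smooth}}
Let $g_1=g$, let $g_2,\dots,g_r$ be the equations of the $V_i$, and assume $k\ge1$. By Propositions \ref{transfer} and \ref{formal}, $(g_s)$ and the Nash family $(f_s)$ have equivalent models. Lemma \ref{signs} gives a definable homeomorphism that transforms $g$ into $f_1$ and the $V_i$ into Nash sets. Theorem \ref{nash} gives a Nash diffeomorphism $\psi$ that makes $f_1$ a polynomial and these sets algebraic.

Finally we compose with the polynomial diffeomorphism germ $T_k(\psi^{-1})$. This keeps the function polynomial and the sets algebraic, and it restores the $k$-jet. The resulting polynomial and sets were constructed from $k$ and the $\hat g_s$ alone. \qed

\begin{rem}
Smoothness was used only through the continuity of the $g_s$ and the estimates $g_s-T_k\hat g_s=O(|x|^{k+1})$. So the theorem holds for all continuous definable germs that have a Taylor expansion of infinite order at the origin.
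\end{rem}

\section{Vector fields attached to a Zariski equisingular system}\label{fields}

In this section and the next, $F_i(t,x^i)$ is a Zariski equisingular system with one complex parameter $t$. It is defined on a neighborhood $X$ of $A=[0,1]\times\{0\}\subset\C\times\C^n$, which we shrink when necessary. We replace each $F_i$ by its reduction, denote its roots by $a_{ij}$, and put $\rho_i=\min_j|x_i-a_{ij}|$. For $I\subset\{1,\dots,n\}$ let
$$S_I=\{F_i=0\text{ for }i\in I,\ F_i\ne0\text{ for }i\notin I\},\qquad U=S_\emptyset .$$
Thus $S_{\{1,\dots,n\}}$ is the $t$-axis. The signs $\lesssim$ and $\sim$ denote inequality and equality up to bounded factors. Vector fields are of type $(1,0)$. Along a trajectory of $w$ we have $\dot f=w(f)$ for holomorphic $f$.

\subsection{Deformations of arcs}
An \emph{arc} is a holomorphic germ $\gamma(\tau)$ in $X$ with $\gamma(\tau)\in U$ for $\tau\ne0$. We freely replace $\tau$ by a power of $\tau$, and we write $\nu$ for the order along $\gamma$. For each $i$ choose a root $a_i$ with $\nu(x_i-a_i)=\nu(\rho_i)$, that is, of maximal order.

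\begin{lem}\label{arcs}
There is a holomorphic germ $\Gamma(\tau,\xi_0,\dots,\xi_n)$ with $\Gamma(\tau,0)=\gamma(\tau)$ and
\begin{equation}\label{Gamma}
t\circ\Gamma=t\circ\gamma+\xi_0,\qquad (x_i-a_i)\circ\Gamma=(1+\xi_i)\cdot(x_i-a_i)\circ\gamma .
\end{equation}
Along $\Gamma$, each $x_i-a_{ij}$, and each holomorphic function without zeros in $U$, is a power of $\tau$ times a unit.

If $\gamma(0)\in S_I$, then $S_I$ is a manifold near $\gamma(0)$. It is parametrized by $\Gamma(0,\xi)$, and $t$ and the $x_i$ with $i\notin I$ are coordinates on it.
\end{lem}

\begin{proof}
Suppose that the components $t,x_1,\dots,x_{i-1}$ have been constructed as functions of $(\tau,\xi_0,\dots,\xi_{i-1})$, with $F_{i-1}\ne0$ for $\tau\ne0$. The discriminant of $F_i$ can then vanish only for $\tau=0$. By the Puiseux with parameter theorem the $a_{ij}$ become holomorphic, and their differences are powers of $\tau$ times units. Define $x_i$ by \eqref{Gamma}. In
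$$x_i-a_{ij}=(x_i-a_i)+(a_i-a_{ij})$$
the leading terms do not cancel at $\xi=0$, by the choice of $a_i$. So $x_i-a_{ij}$ is a power of $\tau$ times a unit, and $F_i\neq0$ for $\tau\ne0$. In the end $\Gamma$ maps $\{\tau\ne0\}$ into $U$, which proves the first part.

For $\tau=0$, any two of the holomorphic functions $a_{ij}$ agree everywhere or nowhere. So at step $i$ the stratum is locally the graph of $a_i$ over the previous stratum if $i\in I$. It is the product of the previous stratum with a disc if $i\notin I$. In both cases \eqref{Gamma} parametrizes it.
\end{proof}

We denote by $\partial_l$ the vector field $\partial\Gamma/\partial\xi_l(\tau,0)$ along $\gamma$. For $l\ge1$ its components along $t,x_1,\dots,x_{l-1}$ vanish, and $\partial_l(x_l)=x_l-a_l$.

\subsection{Interpolation}
The next construction is an infinitesimal version of Whitney's interpolation, in the form given in \cite{PP}. Fix an integer $L$ divisible by $2,\dots,\max N_i+1$. For fixed $i$ we drop this index and write $y=x_i$. Put $p_k=\sum_j(y-a_j)^{-k}$, and for $2\le k\le N+1$ put
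$$h_k=F^Lp_k^{L/k},\qquad \varrho_k=F^Lp_k^{L/k-1}p_{k-1},$$
$$\Omega_k=F^Lp_k^{L/k-1}\sum_j(y-a_j)^{-k}\,d(y-a_j).$$
The last sum equals $dp_{k-1}/(1-k)$, so $h_k$, $\varrho_k$ and $\Omega_k$ are holomorphic. The power sums of degrees $2,\dots,N+1$ of $N$ complex numbers vanish only if all the numbers vanish. By homogeneity,
\begin{equation}\label{size}
\max_k|p_k|^{1/k}\sim\rho^{-1},\qquad \max_k|h_k|\sim(|F|/\rho)^L .
\end{equation}
We define
\begin{equation}\label{omega}
\omega=\frac{\sum\bar h_k\Omega_k}{\sum|h_k|^2},\qquad r=\frac{\sum\bar h_k\varrho_k}{\sum|h_k|^2}.
\end{equation}
They are real analytic where $F\ne0$. By \eqref{size},
\begin{equation}\label{mu}
\begin{gathered}
\omega=\sum\mu_j\,d(y-a_j),\qquad r=\sum\mu_j(y-a_j),\\
\text{where}\quad\sum\mu_j=1,\qquad |\mu_j|\lesssim\rho^2/|y-a_j|^{2} .
\end{gathered}
\end{equation}

Restore the index $i$ and put $\omega_0=dt$, $r_0=\rho_0=1$. Since $\omega_i-dx_i$ involves only $dt,dx_1,\dots,dx_{i-1}$, the $\omega_i$ form a coframe on $U$. We define vector fields $v_0,\dots,v_n$ on $U$ by
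\begin{equation}\label{vi}
\omega_l(v_i)=\delta_{il}\,r_i,\qquad 0\le i,l\le n .
\end{equation}

\begin{lem}\label{euler}
\begin{enumerate}
\item The $v_i$ extend to H\"older continuous vector fields on $X$, of some exponent $\eta\in(0,1]$. For $i\ge1$, $v_i$ vanishes on $\{F_i=0\}$. The field $v_0$ is tangent to each $S_I$ and real analytic on it.
\item If $s$ is holomorphic and has no zeros in $U$, then the functions $v_i(s)/s$ are bounded, and along every arc
$$\nu(s)=\sum_{i=1}^n\nu(\rho_i)\,\frac{v_i(s)}{s}+o(1).$$
\end{enumerate}
\end{lem}

\begin{proof}
Fix an arc $\gamma$. By Lemma \ref{arcs} and \eqref{mu} we have $\omega_i(\partial_l)=O(\rho_i)$. Moreover $\omega_i(\partial_l)=0$ for $l>i$, and $|\omega_i(\partial_i)|\sim\rho_i$. So the triangular matrix $(\omega_i(\partial_l)/\rho_i)$ and its inverse are bounded. Since $r_i=O(\rho_i)$, each $v_i$ is a combination of the $\partial_l$ with bounded coefficients.

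It follows that $v_i$ and $v_i(s)/s$ are bounded along $\gamma$. If $\gamma(0)\in S_I$, every limit of $v_i$ along $\gamma$ is tangent to $S_I$ and satisfies the equations \eqref{vi} with $l\notin I$, including $l=0$. The corresponding forms $\omega_l$ are a real analytic coframe on $S_I$. So the limit depends only on $\gamma(0)$, is real analytic on $S_I$, and is zero if $i\in I$.

The components of $v_i$ are quotients of real analytic functions. By the curve selection lemma, applied to real analytic curves and then to their complexifications, $v_i$ extends continuously and $v_i(s)/s$ is bounded near $A$. A continuous subanalytic map is H\"older on compact sets. This proves (1) and the first part of (2).

Let $w=\tau\,d\gamma/d\tau$. For $i\ge1$,
$$\omega_i(w)=\sum_j\mu_j\,(x_i-a_{ij})\big(\nu(x_i-a_{ij})+o(1)\big)=\nu(\rho_i)\,r_i+o(\rho_i),$$
because the roots with $\nu(x_i-a_{ij})<\nu(\rho_i)$ contribute $o(\rho_i)$, by \eqref{mu}. Also $dt(w)=o(1)$. Hence $w-\sum_{i\ge1}\nu(\rho_i)v_i$ is a combination of the $\partial_l$ with coefficients tending to $0$. Apply $ds/s$ to it.
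\end{proof}

\subsection{A gradient inequality}
Let $s_0,\dots,s_q$ be holomorphic functions that vanish on the $t$-axis and have no zeros in $U$. Given integers $1=m_0<m_1<\dots<m_q$ and $Q$, put
\begin{equation}\label{G}
b_\kappa=s_\kappa^{m_\kappa},\qquad G=\sum_\kappa b_\kappa,\qquad \chi_i=\frac{\|b\|^2}{\|b\|^2+|F_i|^{2Q}},
\end{equation}
where $\|b\|^2=\sum|b_\kappa|^2$.

\begin{lem}\label{gradient}
If the ratios $m_\kappa/m_{\kappa-1}$ are large enough, and then $Q$ is large enough, we have $\sum_{i=1}^n\chi_i|v_i(G)|^2\gtrsim\|b\|^2$ on $U$ near $A$.
\end{lem}

\begin{proof}
Let $C$ bound all the $|v_i(s_\kappa)/s_\kappa|$. Assume $m_\kappa/m_{\kappa-1}>nC/\eta$ and $Q\ge nCm_q$. By the curve selection lemma it suffices to check the inequality along an arc with $\gamma(0)\in A$, as $\tau\to0^+$. The bounded quotients $v_i(s_\kappa)/s_\kappa$ have limits along it.

Let $\kappa$ be the smallest index with $\nu(b_\kappa)=\nu(\|b\|)$. By Lemma \ref{euler}(2) there is $i\geq1$ such that
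$$\lim v_i(s_\kappa)/s_\kappa\ne0,\qquad \nu(\rho_i)\ge\nu(s_\kappa)/(nC).$$
Then $Q\nu(F_i)\ge Q\nu(\rho_i)\ge\nu(\|b\|)$, so $\chi_i\gtrsim1$. Also $|v_i(b_\kappa)|\sim\|b\|$.

It remains to see that $v_i(b_\lambda)=m_\lambda b_\lambda\,v_i(s_\lambda)/s_\lambda$ is $o(\|b\|)$ for $\lambda\ne\kappa$. This is clear if $\nu(b_\lambda)>\nu(\|b\|)$. Otherwise $\lambda>\kappa$ and
$$\nu(s_\lambda)=\nu(s_\kappa)m_\kappa/m_\lambda<\eta\,\nu(\rho_i).$$
Since $|v_i|\lesssim\rho_i^\eta$ by Lemma \ref{euler}(1), we get $v_i(s_\lambda)/s_\lambda\to0$.
\end{proof}

\section{Trivialization on a resolution}\label{resolution}

We keep the notation \eqref{G}, with exponents as in Lemma \ref{gradient}. Let $\fb$ be the ideal $(b_0,\dots,b_q)$ and $\Sigma$ its zero set. A real analytic vector field is \emph{logarithmic} along a normal crossing divisor if it is locally a combination, with complex valued real analytic coefficients, of holomorphic fields tangent to the divisor. Its flow preserves each component of the divisor.

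\subsection{Smoothing off $\Sigma$}
The $v_i$ may be singular along all the hypersurfaces $F_l=0$. We remove their singularities outside $\Sigma$ by averaging \eqref{omega} over very small translations.

\begin{prop}\label{smoothing}
There are a proper holomorphic map $\pi:\mathcal M\to X$ from a manifold, and real analytic vector fields $\tilde v_0,\dots,\tilde v_n$ on $\mathcal M$, such that
\begin{enumerate}
\item $\pi$ is an isomorphism outside $\Sigma$, $E=\pi^{-1}(\Sigma)$ is a normal crossing divisor, and $\fb$ and the $\fb+(F_i^Q)$ generate invertible ideals on $\mathcal M$;
\item $\tilde v_i$ is logarithmic along $E$, $\tilde v_i(t)=\delta_{i0}$, and $d\pi(\tilde v_i)-v_i=O(\|b\|^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose integers $K_1,\dots,K_n$ with
\begin{equation}\label{K}
\eta K_n\ge2,\qquad \eta K_{i-1}\ge(LN_i+1)K_i .
\end{equation}

\emph{Step 1: definition of the fields.}
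Fix $i\ge1$. Let $\beta$ run over the functions $c\,b_\kappa^{K_i}$, where $c\in\{0,\dots,N_i\}$ and $0\le\kappa\le q$. For $\alpha=(k,\beta)$ let $h_\alpha,\varrho_\alpha,\Omega_\alpha$ be obtained by substituting $x_i+\beta$ for $x_i$ in $h_k$, in $\varrho_k$ and in the coefficients of $\Omega_k$. Let $\fh_i$ be the ideal generated by the $h_\alpha$, and put $\|\fh_i\|=\max|h_\alpha|$.

Put $d_j=|x_i-a_{ij}|+\|b\|^{K_i}$ and $\tilde\rho_i=\min_jd_j$. We always have $|x_i+\beta-a_{ij}|\lesssim d_j$. Take $\kappa$ with $|b_\kappa|$ maximal. One of the $N_i+1$ points $x_i+c\,b_\kappa^{K_i}$ is at distance at least $|b_\kappa|^{K_i}/2$ from all $N_i$ roots, and for this point $|x_i+\beta-a_{ij}|\sim d_j$ for all $j$. So \eqref{size} gives
\begin{equation}\label{hsize}
\|\fh_i\|\sim\Big(\prod_jd_j\Big/\tilde\rho_i\Big)^L\gtrsim\|b\|^{LN_iK_i}.
\end{equation}

Define $\tilde\omega_i$ and $\tilde r_i$ by \eqref{omega}, with the sums taken over $\alpha$. They are real analytic off $\Sigma$, and $\tilde\omega_i-dx_i$ involves only $dt,dx_1,\dots,dx_{i-1}$. Put $\tilde\omega_0=dt$, $\tilde r_0=1$, and define $\tilde v_i$ off $\Sigma$ by $\tilde\omega_l(\tilde v_i)=\delta_{il}\tilde r_i$.

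\emph{Step 2: the estimate.}
On a dense open set, $(\tilde\omega_l,\tilde r_l)$ is a convex combination, with weights $\lambda_\beta$, of the values of $(\omega_l,r_l)$ at the points where $x_l$ is shifted by $\beta$. The components of $v_i$ along $t,x_1,\dots,x_{l-1}$ do not depend on $x_l$. Denote by $e_{l}$ the part of $\tilde v_i-v_i$ along $t,x_1,\dots,x_l$. Solving the triangular equations gives
$$\tilde v_i(x_l)=\sum_\beta\lambda_\beta\,v_i(x_l)\big|_{x_l+\beta}-\tilde\omega_l(e_{l-1}).$$
We have $e_0=0$ and $|\tilde\omega_l|\lesssim\|\fh_l\|^{-1}$. So H\"older continuity and \eqref{hsize} give
$$|e_l|\lesssim\|b\|^{\eta K_l}+\|b\|^{-LN_lK_l}|e_{l-1}| .$$
By \eqref{K} and induction, $|e_l|\lesssim\|b\|^{\eta K_l}$. In particular $|e_n|\lesssim\|b\|^2$.

\emph{Step 3: tame vectors.}
Let $\cN\to X$ be the normalized blowing-up of the product of the ideals $\fb$, $\fb+(F_i^Q)$ and $\fh_i$. It is an isomorphism outside $\Sigma$. Let $\gamma$ be an arc with $\gamma(0)\in\Sigma$, whose lift ends at $p'\in\cN$, and put $\nu_0=\nu(\|b\|)$. We call a vector field along $\gamma$ \emph{tame} if it is a combination, with bounded coefficients, of the fields
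\begin{equation}\label{tame}
\partial_l\quad(0\le l\le n),\qquad \tau^{K_l\nu_0}\,\partial/\partial x_l\quad(1\le l\le n).
\end{equation}

Each field in \eqref{tame} is tangent to a holomorphic one-parameter deformation of $\gamma$ along which every blown-up ideal pulls back to a power of $\tau$. For $\partial_l$ we use $\Gamma$, Lemma \ref{arcs} and \eqref{hsize}. For the second field we translate $x_l$ by $\xi\tau^{K_l\nu_0}$. The generators of $\fb$, of $\fb+(F_i^Q)$, and of $\fh_i$ for $i>l$ then change by a quantity negligible compared with the size of the ideal, by \eqref{K} and \eqref{hsize}. For $i\le l$ the numbers $d_j$ in \eqref{hsize} change only by bounded factors.

These deformations therefore lift holomorphically to $\cN$. Hence, if $w$ is tame, $f\in\cO_{\cN,p'}$, and $m$ generates $\fb$ at $p'$, then
\begin{equation}\label{bounded}
w(f)\ \text{ and }\ w(m)/m\ \text{ are bounded along }\gamma .
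\end{equation}

\emph{Step 4: freezing the antiholomorphic coefficients.}
Let $p\in\cN$ lie over $\Sigma$. For each $i$ choose a generator $n_i$ of $\fh_i$ at $p$, and consider the real analytic functions $\Theta_\alpha=\overline{h_\alpha/n_i}$. Let $\theta$ be a constant vector close to $\Theta(p)$, with one block of entries for each $i$. Put
$$\omega_i^\theta=\frac{\sum\theta_\alpha\Omega_\alpha}{\sum\theta_\alpha h_\alpha},\qquad r_i^\theta=\frac{\sum\theta_\alpha\varrho_\alpha}{\sum\theta_\alpha h_\alpha}.$$
Near $p$ the denominator is $n_i$ times a unit. Define $v_i^\theta$ from these data as in \eqref{vi}. These fields are meromorphic near $p$ and holomorphic off $\Sigma$. Substituting $\theta=\Theta$ gives back $\tilde v_i$.

We claim that $v_i^\theta$ is tame along every arc as in Step 3 with $p'$ close to $p$. We first show that for $l\ge1$
\begin{equation}\label{star}
r_l^\theta=O(\tilde\rho_l),\qquad \omega_l^\theta(w)=O(\tilde\rho_l)\quad\text{for tame } w .
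\end{equation}
Let $w=\tau^{K_j\nu_0}\partial/\partial x_j$. Then $\omega_l^\theta(w)$ is zero for $j>l$ and equals $\tau^{K_l\nu_0}$ for $j=l$. For $j<l$ it is $O(\|b\|^{K_j}/\|\fh_l\|)=O(\|b\|^{K_l})$.

Now let $w$ be one of the $\partial_j$. Write $y=x_l$, and let $\rho_\beta$ be the distance from $y+\beta$ to the roots of $F_l$. For each root $a$ we have $|w(y-a)|\lesssim|y-a|\le|y+\beta-a|+|\beta|$. By \eqref{size},
$$|\Omega_\alpha(w)|+|\varrho_\alpha|\lesssim\big(|F_l(y+\beta)|/\rho_\beta\big)^L(\rho_\beta+|\beta|)\lesssim\|\fh_l\|\,\tilde\rho_l .$$
This proves \eqref{star}.

Suppose that a tame field $w$ has the same components as $v_i^\theta$ along $t,x_1,\dots,x_{l-1}$. For $l=1$ we take $w=\delta_{i0}\partial_0$. By \eqref{star},
$$(v_i^\theta-w)(x_l)=\omega_l^\theta(v_i^\theta-w)=O(\tilde\rho_l)=O(\rho_l+\|b\|^{K_l}).$$
Adding to $w$ a bounded multiple of $\partial_l$ or of $\tau^{K_l\nu_0}\partial/\partial x_l$, we match the component along $x_l$ as well. The claim follows by induction on $l$.

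By \eqref{bounded}, for $f$ holomorphic near $p$ the meromorphic functions $v_i^\theta(f)$ and $v_i^\theta(m)/m$ have no polar divisor. Since $\cN$ is normal they are holomorphic. So $v_i^\theta$ is a holomorphic vector field on $\cN$ near $p$, and it preserves the ideal $\fb\cO_\cN$.

\emph{Step 5: resolution.}
Let $\mathcal M\to\cN$ be the canonical desingularization of $\cN$, followed by the canonical principalization of $\fb$ (\cite{BM}, \cite{Wl}). It is an isomorphism outside $\Sigma$, and (1) holds. Both procedures commute with local isomorphisms. So their centers are invariant under the local flows of $v_i^\theta$, and $v_i^\theta$ lifts to a holomorphic field on $\mathcal M$. The lift preserves $\fb$, hence is tangent to $E$.

In a local logarithmic frame, the coefficients of the lift are holomorphic functions of $\theta$ and of the point, divided by a monomial in the equations of $E$. They have no poles for any fixed $\theta$, so they are jointly holomorphic. Substituting $\theta=\Theta$ shows that $\tilde v_i$ extends to a real analytic logarithmic field on $\mathcal M$.
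\end{proof}

\subsection{The flow}
We denote by an index $t$ the restriction to a fixed value of the parameter, and we put $M_t=\mathcal M\cap\{t=\text{const}\}$.

\begin{thm}\label{flow}
For $t\in[0,1]$, $M_t$ is a manifold, $G_t\circ\pi_t$ has normal crossings, and $\Sing G_t\subset\Sigma_t$. There are a real analytic isomorphism $\Phi$ between neighborhoods of $\pi_0^{-1}(0)$ and $\pi_1^{-1}(0)$, and a homeomorphism germ $\sigma$ of $(\C^n,0)$, such that
$$\pi_1\circ\Phi=\sigma\circ\pi_0,\qquad G_1\circ\sigma=G_0,\qquad\sigma(\Sigma_0)=\Sigma_1 .$$
If the data are real, everything is compatible with complex conjugation.
\end{thm}

\begin{proof}
Since $\tilde v_0$ is logarithmic and $\tilde v_0(t)=1$, the function $t$ is a submersion on $\mathcal M$ and on every stratum of $E$. Let $m$ be a local generator of $\fb$ on $\mathcal M$. It is a monomial times a unit, and $G=mG'$ with $G'$ holomorphic. The functions $\tilde v_i(G)/m$ and $\chi_i$ are real analytic on $\mathcal M$. By Lemma \ref{gradient} and Proposition \ref{smoothing}(2),
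\begin{equation}\label{positive}
\sum_{i=1}^n\chi_i\,|\tilde v_i(G)/m|^2>0\quad\text{near }\pi^{-1}(A).
\end{equation}
For $i\ge1$ the field $\tilde v_i$ is tangent to $M_t$ and to $E$. So \eqref{positive} shows that $dG_t\ne0$ off $\Sigma_t$. It also shows that $\{G'=0\}$ is smooth and transverse to the strata of $E\cap M_t$. This proves the first assertion.

By \eqref{positive}, the field
$$W=\tilde v_0-\tilde v_0(G)\,\frac{\sum_{i\ge1}\chi_i\,\overline{\tilde v_i(G)}\,\tilde v_i}{\sum_{i\ge1}\chi_i\,|\tilde v_i(G)|^2}$$
is real analytic and logarithmic. It satisfies $W(t)=1$ and $W(G)=0$. At a point of $E$ we have $d\pi(\tilde v_i)=v_i$. For $i\ge1$ we also have $\chi_iv_i=0$ there, since $\chi_i=0$ if $F_i\ne0$, and $v_i=0$ if $F_i=0$. Hence $d\pi(W)=v_0$ on $E$.

The set $E\cap\{F_i=0\}$ is the zero set of the invertible ideal $\fb+(F_i^Q)$, so it is a union of components of $E$. A trajectory of $W$ in $E$ therefore projects into a single $S_I$, onto a trajectory of $v_0$. As $v_0$ is real analytic on $S_I$, this projection is determined by any one of its points. The same is true outside $E$, where $\pi$ is injective. So the flow of $W$ maps fibers of $\pi$ to fibers of $\pi$.

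On the $t$-axis $v_0=\partial/\partial t$. Since $\pi$ is proper, the trajectories through $\pi^{-1}(A)$ are defined for all $t\in[0,1]$. Let $\Phi$ be the time one map. The maps $\pi_0$ and $\pi_1$ are proper and surjective, so $\Phi$ and $\Phi^{-1}$ descend to mutually inverse continuous maps. This gives $\sigma$.

If the data are real, then the ideals, the canonical resolution and the formulas for $\tilde v_i$ and $W$ are all invariant under conjugation.
\end{proof}

\subsection{Proof of Theorem \ref{analytic}}
We may assume $dg(0)=0$. Let $g_0=g$ and let $g_1,\dots,g_q$ be the nonzero partial derivatives of $g$. Apply Proposition \ref{ploski} to these germs, and write $H_\kappa$ for the pseudopolynomials denoted there by $G_s$. By property (2), the $F_i(tz(x),x^i)$ form a Zariski equisingular system near $A$. The functions
$$s_\kappa(t,x)=u_\kappa(tx)\,H_\kappa(tz(x),x)$$
vanish on the $t$-axis and have no zeros in $U$. They are Nash for $t=0$ and equal to $g_\kappa$ for $t=1$. Define $G$ by \eqref{G}, with $m_1\ge3$, and apply Theorem \ref{flow}.

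For $t=1$ we have
$$G_1=g+\sum_{\kappa\ge1}g_\kappa^{m_\kappa}\equiv g\pmod{\mathfrak mJ^2},$$
where $J$ is the Jacobian ideal of $g$ and $\mathfrak m$ is the maximal ideal. By Tougeron's lemma \cite[Chapter III]{To}, this congruence implies $G_1=g\circ\psi_1$ for an analytic diffeomorphism germ $\psi_1$. By Nakayama's Lemma the Jacobian ideal of $G_1$ is $J$. So $\Sing G_1=\Sing g=\Sigma_1$.

We check that $\Sing G_0=\Sigma_0$ too. Otherwise some real line through a point of $\Sigma_0$, not contained in $\Sigma_0$, would be such that $G_0$ vanishes to order one along it. This line lifts to a real analytic arc in $M_0$. Applying $\pi_1\circ\Phi$ we get a real analytic arc through a point of $\Sigma_1$ along which $G_1$ vanishes to order one. This is impossible since $dG_1=0$ on $\Sigma_1$. Thus $\pi_0$ and $\pi_1$ are resolutions of $G_0$ and $G_1$.

The germ $G_0$ is Nash. By Theorem \ref{nash}, $P=G_0\circ\psi_0$ is a polynomial for some Nash diffeomorphism $\psi_0$. The resolutions $\psi_1\circ\pi_1$ and $\psi_0^{-1}\circ\pi_0$, the isomorphism $\Phi$ and the homeomorphism $\psi_1\circ\sigma\circ\psi_0$ satisfy the theorem. If $g$ is real, we apply Proposition \ref{ploski}, Tougeron's lemma and Theorem \ref{nash} over $\R$. \qed

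\section{Examples}

\begin{example}\label{flat}
If an o-minimal structure on the real field is not polynomially bounded, it defines the exponential function \cite{Mi}. It then defines the $C^\infty$ germ equal to $e^{-1/x}$ for $x>0$ and to $0$ for $x\le0$. The zero set of this germ is a half-line, so the germ is not topologically equivalent to a polynomial. This completes the proof of Corollary \ref{dichotomy}(1). The semialgebraic germs $\max(x,0)^{k+1}$ show that $C^\infty$ cannot be replaced by $C^k$ in Theorem \ref{smooth}, for any finite $k$.
\end{example}

\begin{example}\label{whitney}
Consider Whitney's germ
$$g(t,x,y)=xy(y-x)(y-(3+t)x)(y-\gamma(t)x),$$
where $\gamma$ is real analytic and transcendental, and $\gamma(0)=4$. Here $\Sing g$ is the $t$-axis. At each real point of this axis the cross-ratios $3+t$ and $\gamma(t)$ prevent $g^{-1}(0)$ from being $C^1$ diffeomorphic to an algebraic set (\cite{Wh}, \cite[Section 6]{BPR}). So in the real case of Theorem \ref{analytic}, $\sigma$ fails to be a local $C^1$ diffeomorphism at every point of $\Sing P$. In the complex case $\Phi$ cannot be holomorphic, since $\sigma$ would then be biholomorphic.
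\end{example}

\end{document}
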